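\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}

\newcommand{\IC}{\mathcal{IC}}
\newcommand{\row}{\mathrm{Row}}
\newcommand{\Min}{\mathrm{Min}}
\newcommand{\inc}{\mathrm{Inc}}
\newcommand{\Ceil}{\mathrm{Ceil}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PS}{\mathsf{PSPACE}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\lf}{\langle\rangle}
\newcommand{\mk}{{\bullet}}

\title{Interval-closed set rowmotion and universal computation\\ on products of two chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lafreni\`ere, Lewis, McNicholas, Striker, and Welch classified the orbits of rowmotion on interval-closed sets of $[2]\times[n]$, and expected that no such classification exists for $[m]\times[n]$. We show that rowmotion on interval-closed sets of $[m]\times[n]$ simulates arbitrary space-bounded computation. As a result, it is $\PS$-complete to decide whether two interval-closed sets lie in the same orbit. For suitable fixed $m$, membership in a common orbit can detect primality, and its behavior for large $n$ is undecidable. We also obtain orbits whose size exceeds any prescribed power of $n$, and orbits whose size is exponential in a power of $mn$.
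\end{abstract}

\section{Introduction}

Rowmotion permutes the order ideals of a finite poset by toggling each element once, from top to bottom. Much of its interest comes from posets on which the orbits can be described exactly. The basic example is the product of two chains $[m]\times[n]$, where rowmotion is conjugate to rotation of binary words of length $m+n$ \cite{PR,SW}.

Elder, Lafreni\`ere, McNicholas, Striker, and Welch \cite{ELMSW} used the generalized toggles of \cite{Striker} to define rowmotion on the set $\IC(P)$ of interval-closed sets of a poset $P$. Lafreni\`ere, Lewis, McNicholas, Striker, and Welch \cite{LLMSW} then found all of its orbits for $P=[2]\times[n]$. On the basis of experiments, they predicted that the orbits for larger $m$ cannot be catalogued \cite[Section 4.1]{LLMSW}. We identify an obstruction: this action is a universal computer. Our first main theorem makes this precise.

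\begin{thm}\label{thm:pspace}
Given $m$ and $n$ in unary and $I,J\in\IC([m]\times[n])$, it is $\PS$-complete to decide whether $I$ and $J$ lie in the same rowmotion orbit.
\end{thm}

One might still hope to treat each $m$ separately, as was done for $m=2$. Our second theorem shows that this fails as well. For fixed $m$, a \emph{linear pair} is a sequence of pairs $I_s,J_s\in\IC([m]\times[n_s])$, defined for large $s$, in which each row $\{i\}\times[n_s]$ meets each set in a nonempty interval, and $n_s$ and the endpoints of these intervals are affine functions of $s$ with integer coefficients.

\begin{thm}\label{thm:fixed}
\begin{enumerate}
\item Let $A$ be a set of integers, written in binary, that is decidable in linear space. For some $m$ there is a linear pair such that, for all large $s$, the sets $I_s$ and $J_s$ lie in the same orbit if and only if $s\in A$.
\item For some fixed $m$, the problem of Theorem~\ref{thm:pspace} is $\PS$-complete when $n$ and the endpoints of the rows are written in binary.
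\item For some fixed $m$, no algorithm decides, given a linear pair, whether $I_s$ and $J_s$ lie in the same orbit for all large $s$.
\end{enumerate}
\end{thm}

For example, $A$ may be the set of primes. Since this set is not eventually periodic, for the corresponding $m$ the relation of lying in the same orbit cannot be described by finitely many linear inequalities and congruences. Our third theorem concerns the sizes of the orbits.

\begin{thm}\label{thm:long}
There is a positive integer $c$ with the following property. For every $k\ge2$ there is an $m\le k^c$ such that, for all $n\ge k^c$, rowmotion on $\IC([m]\times[n])$ has an orbit of size at least $(n/k^c)^k$.
\end{thm}

Taking $n=2k^c$ gives an orbit of size at least $2^k$ on a poset with at most $2k^{2c}$ elements. The values of $m$ in these theorems are large, and we make no claim about small values such as $m=3$.

We next fix terminology and recall the earlier results. A subset $I$ of a finite poset $P$ is \emph{interval-closed} if $x\le z\le y$ and $x,y\in I$ imply $z\in I$.

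\begin{definition}[\cite{ELMSW,Striker}]
The \emph{toggle} at $x\in P$ replaces $I\in\IC(P)$ by its symmetric difference with $\{x\}$ if the result is interval-closed, and fixes $I$ otherwise. \emph{Rowmotion}, written $\row$, applies every toggle once, following a linear extension of $P$ backward.
\end{definition}

For $S\subseteq P$, write $\Delta(S)$ and $\nabla(S)$ for the order ideal and order filter generated by $S$, write $\Min(S)$ for its set of minimal elements, and write $\inc(S)$ for the set of elements comparable to no element of $S$. Put $\Ceil(I)=\Min(\nabla(I)-I)$. The only fact about rowmotion that our proofs use is the following formula.

\begin{thm}[{\cite[Theorem 1.1]{LLMSW}}]\label{thm:global}
Every $I\in\IC(P)$ satisfies
\[
\row(I)=\big(\inc(\Ceil(I))-I\big)\cup\big(\Delta\Ceil(I)-\Delta(\Min(I)\cap\Delta\Ceil(I))\big).
\]
\end{thm}

Our theorems should be compared with the classification for $m=2$.

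\begin{thm}[{\cite[Theorem 1.2]{LLMSW}}]
For $n\ge5$, every orbit on $\IC([2]\times[n])$ has size $2$ or size dividing $n+3$ or $n+5$, apart from at most seven orbits. The sizes of these are quadratic polynomials in $n$ that depend on $n\bmod 6$.
\end{thm}

To our knowledge, these quadratic orbits are the fastest-growing family in the literature for this action on products of two chains. Hardness results are known for other reversible systems, including cellular automata, billiard-ball models and piecewise linear bijections \cite{DHHL,Eppstein}.

Our proofs borrow several ideas. Interval-closed sets were encoded by nested order ideals in \cite{ELLMSW}. Reading different rows at different times is the recombination of Einstein and Propp \cite{EP}. When no row becomes empty, the resulting dynamics is $K$-promotion on two-row increasing tableaux \cite{DPS,Pechenik}, which rotates a noncrossing partition; see also \cite[Theorem 7.8]{SW}. Our computations are driven by the empty rows. To make computations reversible we use the methods of Bennett \cite{Bennett} and of Lange, McKenzie, and Tapp \cite{LMT}.

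In Section~\ref{sec:moves} we translate rowmotion into moves on marked Dyck words. In Section~\ref{sec:sim} we build a computer from these moves and prove Theorems~\ref{thm:pspace}--\ref{thm:long}. Section~\ref{sec:future} lists some open problems.

\section{Rowmotion as moves on marked Dyck words}\label{sec:moves}

In this section we describe part of the dynamics on $\IC([m]\times[n])$ by five local moves (Theorem~\ref{thm:moves}). Throughout, $P=[m]\times[n]$ with $m\ge2$, and $N=m+n+1$.

For $I\in\IC(P)$, both $J=P-\nabla(I)$ and $J\cup I$ are order ideals. Let $\ell_i$ and $u_i$ be their sizes in row $i$, and put $\ell_0=u_0=n$. Then row $i$ of $I$ is the interval $(\ell_i,u_i]$. If this row is empty, then $\ell_i=u_i=\ell_{i-1}$.

\begin{lem}\label{lem:rows}
Row $i$ of $\row(I)$ is $(\ell_i',u_i']$, where $\ell'_{m+1}=u'_{m+1}=0$ and
\[
u_i'=\begin{cases}u_i+1&\text{if }u_i<u_{i-1},\\ \max(\ell_i,u'_{i+1})&\text{otherwise,}\end{cases}
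\qquad
\ell_i'=\begin{cases}\ell_i+1&\text{if }\ell_i<\min(\ell_{i-1},u_i'),\\ \ell'_{i+1}&\text{otherwise.}\end{cases}
\]
\end{lem}

\begin{proof}
The set $\Ceil(I)$ consists of the minimal elements of $P-(J\cup I)$, so $\inc(\Ceil(I))-I=J-\Delta\Ceil(I)$. With $T=J\cup\Delta\Ceil(I)$, Theorem~\ref{thm:global} therefore reads $\row(I)=T-\Delta(\Min(I)\cap T)$. We have
\[
\Ceil(I)=\{(i,u_i+1):u_i<u_{i-1}\},\qquad \Min(I)=\{(i,\ell_i+1):\ell_i<\ell_{i-1}\}.
\]
Hence $u'_i$ and $\ell'_i$ are the sizes of $T$ and $\Delta(\Min(I)\cap T)$ in row $i$.
\end{proof}

We write Dyck words with \emph{openers} $\langle$ and \emph{closers} $\rangle$. Matched letters are \emph{partners} and form an \emph{arc}. A \emph{corner} is a space between two consecutive letters; there is also a \emph{root corner} between the last letter and the first. A corner $\lf$ is a \emph{peak}, and a corner $\rangle\langle$ inside the word is a \emph{valley}.

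\begin{definition}\label{def:diagram}
A \emph{diagram} is a Dyck word with $2m$ letters, together with integer \emph{positions} $p_1,\dots,p_{2m}\in[1,N]$ for the letters. The \emph{gap} of the corner after letter $j$ is $p_{j+1}-p_j$, where $p_{2m+1}=p_1+N$. We require that
\begin{enumerate}
\item every gap is positive, except that a valley may have gap $-1$, and
\item a corner between two partners has gap at least $2$.
\end{enumerate}
A valley with gap $-1$ is called a \emph{mark}, and is written $\mk$.
\end{definition}

Let $a_i$ and $b_i$ be the positions of the $i$th opener and the $i$th closer, counted from the right. Peaks and valleys alternate, so adding up gaps shows that $a_1>\dots>a_m$ and $b_1>\dots>b_m$. It also shows that the $i$th opener precedes the $j$th closer if and only if $b_j\ge a_i+2$. In particular, the pairs $(a_i,b_i)$ determine the diagram.

A diagram $\Gamma$ is \emph{settled} if $b_1\le n+2$. In that case, let $I(\Gamma)\subseteq P$ have $i$th row $[a_i,b_i-2]$. The rows are nonempty and their endpoints decrease with $i$, so $I(\Gamma)$ is interval-closed.

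\begin{definition}\label{def:moves}
If $b_1<N$, the only move is the \emph{shift}, which adds $1$ to all positions and has duration $1$. If $b_1=N$, the moves are as follows, where $U,V,X,Y$ are possibly empty marked Dyck words.
\[
\begin{array}{l|rcl|c}
\text{move}&&&&\text{duration}\\\hline
\text{pass}&U\br{V}&\to&\br{U}V&1\\
\text{cross}&U\br{V}\mk\br{\br{X}Y}&\to&\br{U\br{V}}\mk\br{X}Y&2\\
\text{leaf}&U\br{V}\mk\lf&\to&\lf\mk U\br{V}&4\\
\text{slide}&U\br{V}\mk\br{X\br{Y}}&\to&\br{\br{U}V}\mk\br{X}Y&2
\end{array}
\]
The first two moves carry the last letter to the front, and the other two carry the last two letters to the front. The new first letter has position $1$. The conditions for the moves to be legal, and their effects on the cyclic sequence of gaps, are these.
\begin{itemize}
\item A pass requires that the corner before $\br V$ is not a mark. No gap changes.
\item A cross requires that the gap before the last letter is at least $2$. That gap decreases by $1$, the following gap increases by $1$, and the displayed mark changes places with the gap following it.
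\item A leaf move requires that the gap $\gamma$ before the last letter is at least $5$. The consecutive gaps $(-1,\gamma,\gamma')$ become $(\gamma-4,\gamma'+4,-1)$.
\item A slide requires that the gap before the last letter is $1$, that the corners before $\br V$ and $\br Y$ are not marks, and that the result satisfies Definition~\ref{def:diagram}(2). No gap changes.
\end{itemize}
\end{definition}

Each legal move produces a diagram. A diagram has at most one legal move, and may have none.

\begin{thm}\label{thm:moves}
Let $\Gamma$ and $\Gamma'$ be settled diagrams, and suppose that an infinite sequence of legal moves starts at $\Gamma$.
\begin{enumerate}
\item If the sequence reaches $\Gamma'$ after total duration $s$, then $\row^s(I(\Gamma))=I(\Gamma')$.
\item Suppose that $m\ge4$, that $\Gamma'$ lies on a cycle of legal moves, and that $I(\Gamma')$ is in the orbit of $I(\Gamma)$. Then the sequence reaches a diagram with the same word and gaps as $\Gamma'$.
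\end{enumerate}
\end{thm}

\begin{proof}
Regard $I(\Gamma)$ as the state at time $m$, and describe row $i$ at time $k+i$ as
\[
(a_i^k-m-1+i,\ b_i^k-m-2+i].
\]
We call $(a^k_i,b^k_i)_{1\le i\le m}$ \emph{slice $k$}. The convention $\ell_i=u_i=\ell_{i-1}$ for empty rows is expressed by
\[
(\hat a_i^k,\hat b_i^k)=\begin{cases}(a_i^k,b_i^k)&\text{if }b_i^k\ge a_i^k+2,\\ (\hat a_{i-1}^{k+1}-1,\ \hat a_{i-1}^{k+1})&\text{if }b_i^k=a_i^k+1.\end{cases}
\]
The boundary values are $(\hat a^k_0,\hat b^k_0)=(N,N+1)$ and $(a^k_{m+1},b^k_{m+1})=(0,1)$. Lemma~\ref{lem:rows} becomes
\begin{equation}\label{eq:slices}
\begin{aligned}
b_i^{k+1}&=\begin{cases}\hat b_i^k+1&\text{if }\hat b_i^k+1<\hat b_{i-1}^{k+1},\\ \max(\hat a_i^k,b_{i+1}^k)+1&\text{otherwise,}\end{cases}\\
a_i^{k+1}&=\begin{cases}\hat a_i^k+1&\text{if }\hat a_i^k+1<\min(\hat a_{i-1}^{k+1},b_i^{k+1}),\\ a_{i+1}^k+1&\text{otherwise.}\end{cases}
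\end{aligned}
\end{equation}
For a move of duration $d$, we exhibit slices $0,\dots,d$ that satisfy \eqref{eq:slices}, begin with the pairs $(a_i,b_i)$ of the old diagram, and end with those of the new one. For a shift this is immediate.

Suppose that $b_1=N$, and let the last irreducible factor of the word have $r$ arcs. Then $b_{i+1}\ge a_i+2$ for $i<r$. If $r<m$, then $b_{r+1}=a_r+1$ when this factor follows a mark, and $b_{r+1}<a_r$ otherwise.

\emph{Pass.} Let $\partial_r$ replace $(a_i,b_i)$ by
\[
(a_i+1,b_{i+1}+1)\ \ (i<r),\qquad (a_{r+1}+1,a_r+1)\ \ (i=r),\qquad (a_{i+1}+1,b_i+1)\ \ (i>r).
\]
This solves \eqref{eq:slices} provided that the hats change nothing, $b_1=N$, $b_{i+1}>a_i$ for $i<r$, and either $r=m$ or $b_{r+1}<a_r$. The pass is $\partial_r$.

\emph{Cross.} Here $1<r<m$, $b_{r+1}=a_r+1$ and $b_2\le N-2$. The slices are
\[
\begin{array}{c|c|c|c|c}
k&i<r&i=r&r<i<m&i=m\\\hline
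1&(a_i+1,b_{i+1}+1)&(a_r+1,a_r+2)&(a_i+1,b_i+1)&(a_m+1,b_m+1)\\
2&(a_i+2,b_{i+1}+2)&(a_{r+1}+2,a_{r-1}+3)&(a_{i+1}+2,b_i+2)&(1,b_m+2).
\end{array}
\]
The only empty entry is row $r$ of slice $1$, with hatted value $(a_{r-1}+1,a_{r-1}+2)$. Substitution in \eqref{eq:slices}, using $a_r<a_{r-1}\le b_r-2$, verifies each entry.

\emph{Leaf.} Here $b_2=a_1+1\le N-4$. The slices are
\[
\begin{array}{c|c|c|c}
k&i=1&1<i<m&i=m\\\hline
1&(a_1+1,a_1+2)&(a_i+1,b_i+1)&(a_m+1,b_m+1)\\
2&(a_2+2,N)&(a_{i+1}+2,b_i+2)&(1,b_m+2)\\
3&(a_2+3,b_2+3)&(a_{i+1}+3,b_{i+1}+3)&(1,2)\\
4&(a_2+4,b_2+4)&(a_{i+1}+4,b_{i+1}+4)&(1,a_m+5).
\end{array}
\]
The empty entries are row $1$ of slice $1$ and row $m$ of slice $3$, with hatted values $(N-1,N)$ and $(a_m+3,a_m+4)$. Again \eqref{eq:slices} holds by substitution.

\emph{Slide.} Let $\br Y$ have $r'$ arcs and let $\br V$ have $r''-r$ arcs. Apply $\partial_{r''}$ and then $\partial_{r'}$. The second step satisfies the required inequalities, since $b_1^1=b_2+1=N$, $b_{i+2}\ge a_i+2$ for $i<r'$, and $b_{r'+2}<a_{r'}$. The last inequality holds because the corner before $\br Y$ is not a mark, and has gap at least $2$ when $X$ is empty. Similarly $a_{r''}\ge a_{r''+1}+2$, so the only empty entry is row $r$ of slice $1$. As $r'\le r-1$, we have $a^2_{r-1}=a^1_r+1$, and the hat does not change this entry.

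Now concatenate these slices along the sequence of moves. A settled diagram is followed by $m-1$ shifts. So if it is slice $s$, then row $i$ at time $s+m$ is $(a_i-1,b_i-2]$. This identifies the state at time $m$ with $I(\Gamma)$, and part (1) follows from Lemma~\ref{lem:rows} by induction on time.

For (2), let $I(\Gamma')=\row^s(I(\Gamma))$ with $s\ge0$. The recursion in Lemma~\ref{lem:rows} is deterministic, so slice $k$ for $\Gamma'$ equals slice $k+s$ for $\Gamma$ whenever $k\ge m$. Thus $\Gamma'$ and its first three shifts occur as consecutive slices for $\Gamma$. No move has duration greater than $4$, so one of these slices is the start of a move.
\end{proof}

\begin{example}
Let $m=3$ and $n=12$. Give $\lf\mk\br{\lf}$ the positions $1,5,4,8,13,14$. Two shifts and a slide produce $\br{\lf}\mk\lf$ with positions $1,2,5,9,8,12$. Hence $\row^4$ takes the set with rows $[8,12]$, $[4,11]$, $[1,3]$ to the set with rows $[8,10]$, $[2,7]$, $[1,3]$.
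\end{example}

\begin{example}
Let $m=2$. Give $\lf\mk\lf$ peak gaps $x+1$ and $y+1$ and root gap $z-3$, where $x,y,z\ge4$ and $x+y+z=n+5$. A leaf move and the following shifts take time $y$ and replace $(x,y,z)$ by $(z,x,y)$. This recovers the period $n+5$ of \cite[Section 3.4]{LLMSW}.
\end{example}

\section{Rowmotion orbits and computation on interval-closed sets of $[m]\times[n]$}\label{sec:sim}

Our three main theorems follow from one simulation result. A \emph{program} in variables $x_1,\dots,x_q$ is a finite list of instructions of the form
\[
x_j\leftarrow x_j\pm[x_i=0]\qquad(i\ne j),
\]
where $[\,\cdot\,]$ is $1$ for a true statement and $0$ for a false one. Its \emph{size} is $q$ plus the number of instructions. Running the list once defines a permutation $\pi$ of $\ZZ^q$. Let $X_B$ be the set of inputs for which all variables remain in $[0,B]$ when the program is run over and over. Then $\pi$ permutes the finite set $X_B$.

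\begin{thm}\label{thm:sim}
From a program one can compute, in polynomial time, polynomially bounded integers $m$ and $C$ with the following property. For all $B\ge0$ and $n\ge C(B+1)$, there is an injection $x\mapsto I(x)$ from $X_B$ to $\IC([m]\times[n])$ such that
\[
I(x)\text{ and }I(y)\text{ lie in one orbit of }\row\iff x\text{ and }y\text{ lie in one orbit of }\pi.
\]
The rows of $I(x)$ are nonempty. Their endpoints are affine functions of $(x,B,n)$, with integer coefficients computable in polynomial time from the program and the values of the brackets $[x_i=0]$ in one run on $x$.
\end{thm}

The idea is to store the variables in the gaps of a diagram, and the program in the spacing of its marks. Subsection~\ref{ssec:marks} computes the effect of marks that do not slide. Subsection~\ref{ssec:gate} uses slides to test a gap. Subsection~\ref{ssec:tests} expresses a program through these tests, and Subsection~\ref{ssec:schedule} carries the tests out. We prove Theorem~\ref{thm:sim} in Subsection~\ref{ssec:circle} and deduce the main theorems in Subsection~\ref{ssec:final}.

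\subsection{Marks traveling alone and in pairs}\label{ssec:marks}

Draw the letters of a diagram around a circle, place a \emph{cursor} in the root corner, and ignore shifts. Only slides change the arcs. In the other moves the cursor steps backward over a letter, and a mark standing just before the partner of that letter steps forward over the partner. In a leaf move, the cursor and the mark each step over both letters.

Our circles will be concatenations of many Dyck words. From now on, the terms opener, closer, peak, valley and inside refer to these words, wherever the cursor is. A \emph{leaf} is an arc $\lf$.

We regard each positive gap as stored in a \emph{register}. When a mark crosses a letter it changes places with the next register, so the cyclic order of the registers is constant. Number them consecutively by \emph{addresses}. The letters between registers $p-1$ and $p$ are at \emph{point} $p$. A \emph{retreat} of $r$ at $p$ subtracts $r$ from register $p-1$ and adds $r$ to register $p$. If $R(z)=\sum r_pz^p$ records a collection of retreats, then the changes in the registers are the coefficients of $(1-z^{-1})R(z)$.

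In these terms, Definition~\ref{def:moves} says the following.
\begin{itemize}
\item A letter crossed by a mark moves from its point $p$ to $p+1$.
\item Crossing a leaf causes a retreat of $4$ at the point its closer occupied. Crossing any other letter causes a retreat of $1$ at the point of its partner. These moves are legal exactly when all registers stay positive.
\item Suppose that a mark stands between a letter $y$ and a factor $\br W$ with $W$ nonempty, and that the gap before the closer of $\br W$ is $1$. When the cursor reaches this closer, the move, if legal, is the slide
\begin{equation}\label{eq:slide}
y\,\mk\br W\ \to\ \br{\mk\,\rho(W)}\,y,\qquad\text{where }\rho(X\br Y)=\br XY.
\end{equation}
The new $y$ has the same partner as the old one, and may be an opener or a closer.
\end{itemize}

The cursor overtakes a mark only in a leaf move. Hence the marks make leaf moves in a fixed cyclic order, from front to back. Starting from a chosen first mark, we divide time into \emph{rounds}, in each of which every mark crosses exactly one leaf.

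A \emph{pair at distance $d$} consists of two marks, consecutive in each round, such that the rear one crosses each leaf $d$ rounds after the front one. The pair is \emph{tight} if $d=1$. A \emph{packet} is a single mark or a pair. In the next three lemmas, packets travel through the words in question one at a time, with no other marks nearby. Before and after a packet passes, define the \emph{level} of a register with gap $\gamma$ to be
\[
\gamma-3\text{ at a peak},\qquad \gamma+1\text{ at a valley},\qquad \gamma\text{ elsewhere}.
\]

\begin{lem}\label{lem:single}
If all levels are at least $2$, then a single mark travels by legal moves, makes no slides, and preserves every level.
\end{lem}

\begin{proof}
Consider a register of level $v$, and let $y$ be the letter before it. Before the mark passes the register, only an adjacent closer can retreat. Afterward, only an adjacent opener can.

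Suppose that $y$ is a closer. When the mark reaches the partner of $y$, the gap is $v-1$: either the register is at a valley, or the mark has entered the arc that closes just after $y$. If $y$ closes a leaf, the register ends at the peak with gap $v+3$. Otherwise it ends between two closers with gap $v$.

Suppose that $y$ is an opener. Whether or not its arc is a leaf, when the mark leaves this arc the register is just before $y$ with gap $v-1$. If this corner is a valley, nothing more happens. Otherwise the gap returns to $v$ when the mark leaves the enclosing arc.

In all cases the final level is $v$, and the gap is never less than $v-1\ge1$.
\end{proof}

\begin{lem}\label{lem:pair}
Let a pair at distance $d$ travel by legal moves without slides. Its two marks are at some moment both inside a given arc if and only if the arc encloses more than $d$ leaves. The levels change by the sum of
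\begin{equation}\label{eq:pair}
z^p(1-z)^2(1-z^{p'-p-1})
\end{equation}
over all such arcs, where $p<p'$ are the initial points of the two ends of the arc.
\end{lem}

\begin{proof}
A mark enters an arc that is not a leaf only when the cursor enters it, and leaves only when the cursor leaves. During each visit, the cursor overtakes every mark inside exactly once. So a mark is inside from the start of the visit in which it crosses the first enclosed leaf to the end of the visit in which it crosses the last. This proves the first assertion.

Compare the pair with two successive single marks. The retreats differ only for arcs that contain both marks at once. For these, the entry of the rear mark causes a retreat at $p'$ instead of $p'+1$, and the exit of the front mark causes one at $p+2$ instead of $p+1$. The difference is $(1-z)(z^{p'}-z^{p+1})$, and multiplying by $1-z^{-1}$ gives \eqref{eq:pair}.
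\end{proof}

Below, each packet makes at most one slide near any given point. The total retreat that it causes at a point is then bounded by an absolute constant. Fix an absolute constant $K_0$ such that a register whose level is at least $K_0$ when a packet arrives has gap at least $5$ while the packet passes. We call such a register \emph{large}. A large register never makes a move illegal and never causes a slide.

\subsection{A gate that tests a register}\label{ssec:gate}

Let $L\ge8$ be even and put $E=L/2-1$. The words
\[
W^+=\lf^{E}\qquad\text{and}\qquad W^-=\br{\lf^{E-1}}
\]
are exchanged by $\rho$. The words $S^\pm=\br{W^\pm}$ have $L$ letters, and have $E$ and $E-1$ leaves respectively. Define the \emph{gates}
\[
G_L^\pm=S^\pm S^\pm\lf .
\]
The \emph{test train} for $L$ consists of a tight pair, then $L-1$ single marks, then a tight pair. Its effect will be given by the Laurent polynomials
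\begin{equation}\label{eq:f}
\begin{aligned}
f_L^+&=(z-1)(z^{2-2L}+z^{L-1})+\mu_L(E),\\
f_L^-&=(z-1)(z^{2-2L}+z^{4-2L}+z^{L-3}+z^{L-1})+\mu_L(E-1),
\end{aligned}
\end{equation}
where
\[
\mu_L(\lambda)=-\lambda z^{-L}+3\lambda z^{1-L}-\tfrac{3L}2z^{2-L}+\tfrac L2z^{3-L}-\tfrac L2z^{-2}+\tfrac{5L}2z^{-1}-(L+3\lambda)z+\lambda z^2 .
\]

\begin{lem}\label{lem:gate}
Suppose that all registers near a gate $G_L^\pm$ stay large, except for a \emph{detector} with address $h$ and initial level $v\ge2$. In each of the following situations, all moves are legal.
\begin{enumerate}
\item If the detector is in the final leaf, a tight pair lowers its level by $1$ without slides.
\item If the detector is between the two copies of $S^\pm$, a tight pair raises its level by $1$ or $2$ without slides.
\item If the detector is in the final leaf, the test train leaves the word unchanged and the detector with level at least $2$. If $v\ge3$, there are no slides. If $v=2$, we say that the gate \emph{fires}. The change in the levels then exceeds the change for $v\ge3$ by $z^hf_L^\pm$.
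\end{enumerate}
When $G_L^+$ fires, each odd-numbered single mark of the train crosses one leaf fewer than usual. When $G_L^-$ fires, each of these marks crosses one leaf more. The other marks cross the usual number of leaves.
\end{lem}

\begin{proof}
We drop the signs from $S$ and $W$. Every arc of $S$ that is not a leaf encloses at least two leaves. By Lemma~\ref{lem:pair}, the rear mark of a tight pair enters each such arc before the front mark leaves it.

(1) The detector is untouched until the front mark crosses the final leaf. This puts it just before that leaf, with gap $v-1\ge1$. The rear mark is already inside the second $S$. When it leaves, the detector moves to the corner before the last letter of that $S$, still with gap $v-1$.

(2) The two entries into the first $S$ raise the gap from $v-1$ to $v+1$. The marks then pass the detector. It ends at a peak with gap $v+5$ in the case of $S^+$, and between two closers with gap $v+1$ in the case of $S^-$.

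(3) After the first pair, the detector has level $v-1$ and is just before the last letter of the second $S$. If $v\ge3$, Lemma~\ref{lem:single} shows that the $L-1$ single marks move it to the corner between the copies of $S$. Then (2) applies.

Now let $v=2$, and write $S=y_1\cdots y_L$. We claim that the $i$th of the next $L$ marks finds the word
\[
y_1\cdots y_{L+1-i}\ \br{\rho^{i-1}(W)}\ y_{L+2-i}\cdots y_L\ \lf,
\]
with the detector just before the closer of the middle factor and holding gap $1$. This is true for $i=1$. After crossing $y=y_{L+1-i}$, the mark makes the slide \eqref{eq:slide}. The slide is legal because the other registers are large and the two corners in question hold no mark. The detector is now just after the closer of the new middle factor. It is unchanged until the mark crosses that closer, which returns it to the corner before the closer. The mark then crosses $y$ again and continues. This proves the claim.

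The $L$th of these marks is the front of the last pair. Since $\rho^L(W)=W$, its slide restores the word $SS\lf$. The detector is then between the copies of $S$ with gap $1$, and the mark has just entered the first copy. The entry of the rear mark raises the gap to $2$, and we finish as in (2).

Each leaf of $y_1\cdots y_L$ lies in exactly one of $y_1\cdots y_{L+1-i}$ and $y_{L+1-i}\cdots y_L$, so the $i$th mark crosses it exactly once as a leaf. This mark also crosses the leaves of $\rho^i(W)$ in place of those of $W$. This gives the assertion about leaves.

It remains to compare the retreats with those for $v\ge3$. The corrections of Lemma~\ref{lem:pair} are the same in both cases, since the crossings involved happen before the first slide or after the last. We may therefore treat the $L$ marks as single. Number the points so that the middle factor occupies $1,\dots,L$ whenever a mark arrives; the detector then has address $L-1$. For a Dyck word $X$ starting at point $1$, a single mark causes the retreats
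\[
Q_X=\sum_{\text{leaves }(p,p')}4z^{p'}+\sum_{\text{other arcs }(p,p')}(z^{p+1}+z^{p'}).
\]
If $S$ has $\lambda$ leaves, then $Q_S(1)=L+2\lambda$. Without slides, the two copies of $S$ contribute $(1+z^L)A$, where $A=z^{-L}Q_S\cdot(1+z+\dots+z^{L-1})$. With slides, there are three contributions.
\begin{itemize}
\item The letters $y_j$ are at their usual points, except that positive points are increased by $L$. They contribute $A$ with its terms of positive degree multiplied by $z^L$. The exponents of $A$ lie in $[2-L,L-1]$, so this falls short of $(1+z^L)A$ by $Q_S(1)(z+\dots+z^L)$.
\item Each $y_j$ is crossed one extra time, by a cross move. If its arc $(p,p')$ in $S$ has span $a=p'-p$, the extra retreat is at $1-a$ for a closer and at $L+a$ for an opener.
\item In the middle factor, the $i$th mark contributes $Q_{\rho^i(W)}$, followed by $z$ for its exit.
\end{itemize}
The excess retreat is therefore
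\[
R=Lz+\tfrac L2(Q_{W^+}+Q_{W^-})+\sum_{\text{arcs of }S}(z^{1-a}+z^{L+a})-(L+2\lambda)(z+\dots+z^L).
\]
Here $Q_{W^+}+Q_{W^-}=z^2+z^{L-2}+4(z^2+\dots+z^{L-2})$. The spans are $1$ for each leaf, $L-1$, and in the case of $S^-$ also $L-3$. Expanding $z^{1-L}(1-z^{-1})R$ gives \eqref{eq:f}.
\end{proof}

We will always fire $G_L^+$ and $G_L^-$ together, so that their effects on the spacing of the marks cancel. Note that $R(1)=L(L-3-2\lambda)$ equals $-L$ for $S^+$ and $L$ for $S^-$. Hence
\begin{equation}\label{eq:div}
(1-z)^2\text{ divides }f_L^++z^Df_L^-\text{ for every integer }D.
\end{equation}

\subsection{From programs to tests}\label{ssec:tests}

This subsection is purely algebraic. A \emph{vector} is a pair of Laurent polynomials over $\ZZ$. For a vector $w$, let $w[h]\in\ZZ^2$ be its pair of coefficients of $z^h$. Put
\[
f_{h,L}=z^h(f_L^+,f_L^-),\qquad f_h=f_{h,8}.
\]
A \emph{test} is a triple $(h,L,\theta)$ with $\theta\in\ZZ^2$. It is \emph{legal} on $w$ if either $w[h]=\theta$ or $w[h]$ exceeds $\theta$ in both entries. In the first case it adds $f_{h,L}$ to $w$, and in the second it does nothing.

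We read the following facts from \eqref{eq:f}.
\begin{enumerate}
\item[(F1)] The vector $f_{h,L}$ is supported in $[h+2-2L,h+L]$ and vanishes at $h$. If $L\ge14$, it also vanishes at $h-8$.
\item[(F2)] We have $f_h[h+8]=(1,1)$ and $f_h[h-8]=(-3,-2)$.
\item[(F3)] At each of $h\pm L$ and $h\pm(L-1)$, the two entries of $f_{h,L}$ are nonzero and have the same sign.
\end{enumerate}

\begin{lem}\label{lem:relation}
The vector $f_u$ is an integer combination of the vectors $f_{h,L}$ with $u<h\le u+54$ and $L\in\{8,10,12\}$.
\end{lem}

\begin{proof}
The lowest term of $f_L^+$ is $-z^{2-2L}$, and that of $f_L^--(1+z^2)f_L^+$ is $z^{-L}$. So for $L<L'$, the determinant $\delta_{L,L'}=f_L^+f_{L'}^--f_{L'}^+f_L^-$ has lowest term $z^{2-2L'-L}$. Its degree is at most $L+L'$. In the identity
\[
\delta_{10,12}\,f_{0,8}-\delta_{8,12}\,f_{0,10}+\delta_{8,10}\,f_{0,12}=0,
\]
the three coefficients thus have lowest degrees $-32$, $-30$ and $-26$, and degrees at most $22$. Multiply by $z^{u+32}$.
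\end{proof}

Put $H=200(q+1)$, and encode a state $x$ of the program by
\[
e(x)=\sum_{i=1}^q x_i\,f_{200i}.
\]
Then $e(x)[200i+8]=(x_i,x_i)$, and we call $200i+8$ a \emph{reading position}. A position $h\in[0,H)$ is \emph{free} if every $f_{200i}$ vanishes at $h$. The positions $0,\dots,8$ are free, as are $200i$ and $200i+9,\dots,200i+62$.

\begin{prop}\label{prop:tests}
Given a program, one can construct a vector $\kappa$ and a sequence of tests with the following property. For every $B$ and every $x\in X_B$, the tests are legal starting from $e(x)$, and they end at $e(\pi(x))+\kappa$. There are $O(1)$ tests per instruction. Each has $L\le H$ and is made at a free position or a reading position, and $\kappa$ is a sum of some of their vectors $f_{h,L}$.
\end{prop}

\begin{proof}
Consider one instruction $x_j\leftarrow x_j\pm b$, where $b=[x_i=0]$, and put $u=200i+8$. While it is being carried out, the current vector will have the form
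\[
e(x)+\kappa+b\,r,
\]
where $x$ is the state before the instruction, and $\kappa$ and $r$ do not depend on $x$. Our task is to change $r$ from $0$ to $\pm f_{200j}$. Three operations are available, each of which we call \emph{playing} at the position concerned.
\begin{itemize}
\item If $h$ is free and both entries of $r[h]$ are negative, take $\theta=\kappa[h]+r[h]$. The test adds $b f_{h,L}$, so $r$ becomes $r+f_{h,L}$.
\item If $h$ is free and both entries of $r[h]$ are positive, take $\theta=\kappa[h]$. The test adds $(1-b)f_{h,L}$, so $r$ becomes $r-f_{h,L}$ and $\kappa$ becomes $\kappa+f_{h,L}$.
\item If $r[u]=0$, take $h=u$ and $\theta=\kappa[u]$. This test is legal because $x_i\ge0$, and $r$ becomes $r+f_{u,L}$.
\end{itemize}
Unless stated otherwise, we play with $L=8$.

Call $p$ a \emph{handle} if $p$ and $p-8$ are free, $r[p-8]=0$, and $r[p]=\epsilon(1,1)$ with $\epsilon=\pm1$. By (F2), playing at $p,\ p-8,\ p-8,\ p$ adds in turn $-\epsilon f_p$, $-\epsilon f_{p-8}$, $-\epsilon f_{p-8}$, $\epsilon f_p$. This reverses the sign of the handle, and a second reversal cancels the first. For $L'\ge14$, adding $f_{p,L'}$ does not disturb the handle, by (F1). We can therefore add any integer multiple of $f_{p,L'}$ to $r$, by playing at $p$ either directly or between two reversals.

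\emph{Claim. If $p$ is a handle, $h$ is free, $|h-p|\ge40$ and $L\le12$, then we can add either of $\pm f_{h,L}$ to $r$.}

Choose the even number $L'\in\{|h-p|,|h-p|+1\}$. By (F3), adding a multiple of $f_{p,L'}$ gives both entries of $r[h]$ whichever sign we want. Play at $h$ with parameter $L$. By (F1) the handle is undisturbed, so we can remove the multiple of $f_{p,L'}$. This proves the claim.

Starting from $r=0$, we now proceed as follows.
\begin{enumerate}
\item Play at $u,\ u+8,\ u+16,\ u+8$. By (F2), this adds $f_u$, $-f_{u+8}$, $f_{u+16}$, $f_{u+8}$. Now $r=f_u+f_{u+16}$, and $u+24$ is a handle.
\item Use this handle to add $f_0$. Now $8$ is a handle.
\item Use the handle $8$ to add $\pm f_{200j}$ and $-2f_{u+16}$. Use it also to add $-2f_u$, by means of Lemma~\ref{lem:relation}. Now $r=f_0\pm f_{200j}-f_u-f_{u+16}$, and $u+24$ is again a handle.
\item Use the handle $u+24$ to subtract $f_0$.
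\item Play at $u+8,\ u+16,\ u+8,\ u$. This adds $-f_{u+8}$, $f_{u+16}$, $f_{u+8}$, $f_u$.
\end{enumerate}
We end with $r=\pm f_{200j}$. The values $r[h]$ met in the claim are bounded by an absolute constant, and hence so is the number of tests.
\end{proof}

\subsection{Carrying out the tests}\label{ssec:schedule}

Define the \emph{block} to be the word
\[
\lf^{t}\ G_8^+G_{10}^+\cdots G_H^+\ G_8^-G_{10}^-\cdots G_H^-\ Z,\qquad\text{where }Z=\br{\lf^H}.
\]
Here $t\in[2H,3H)$ is chosen so that the length $g$ of the block satisfies $g\equiv2\pmod{2H}$. The initial $t$ leaves form the \emph{buffer}. Let $\lambda$ be the number of leaves in the block, and let $D$ be the length of $G_8^+\cdots G_H^+$. Then $4H<D<g/2$, and $G_L^-$ starts exactly $D$ letters after $G_L^+$.

For bookkeeping, imagine the block repeated indefinitely, with levels that depend only on the address modulo $g$. We record the levels by an element of $\mathcal R=\ZZ[z]/(z^g-1)$, and let packets traverse all the blocks, one packet at a time. We identify a vector $(w^+,w^-)$ with $w^++z^Dw^-\in\mathcal R$. All vectors we use are supported in $[-2H,2H]$, so $w[h]$ becomes the pair of coefficients at $h$ and $h+D$.

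\begin{prop}\label{prop:schedule}
Given a program and any initial alignment of the addresses with the block, one can construct in polynomial time a list of packets and a polynomially bounded integer $K$ with the following properties. Let $c_0\in\mathcal R$ have coefficient $K+17B$ at each address where some $f_{200i}$ is negative, and $K$ elsewhere. Put $c(x)=c_0+e(x)$.
\begin{enumerate}
\item For every $B$ and every $x\in X_B$, the packets change the levels from $c(x)$ to $c(\pi(x))$ by legal moves, and they restore the word.
\item Every mark crosses exactly $\lambda$ leaves in each block.
\item Every pair has distance $1$ or $H-1$, and the number of marks is divisible by $g$.
\end{enumerate}
\end{prop}

\begin{proof}
As long as all levels are at least $2$, Lemma~\ref{lem:single} lets us bring any address to any corner of the block with fewer than $g$ single marks. We do this without further comment, and once more at the end to obtain (3).

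\emph{Adding constants.} Let $\Lambda\subseteq\mathcal R$ be the ideal generated by
\[
(1-z)^2(1-z^2)=1-2z+2z^3-z^4 .
\]
Every term \eqref{eq:pair} lies in $\Lambda$, since $p'-p-1$ is even. The only arc enclosing more than $H-1$ leaves is the outer arc of $Z$. So a pair at distance $H-1$ adds $z^p\varphi$, where $\varphi=(1-z)^2(1-z^{2H})$ and $p$ can be chosen freely. The element $\varphi$ generates $\Lambda$, because $1-z^{2H}$ divides $1-z^{g-2}=1-z^{-2}$. Since $\sum_{p=0}^{g-1}z^p\varphi=0$, every element of $\Lambda$ can be written as $\sum_p\nu_pz^p\varphi$ with all $\nu_p\ge0$.

We can add such an element whenever all initial and final levels are at least $K_0+8$. To do so, send the $j$th pair of type $p$ in increasing order of $j/\nu_p$. At each moment there is a $\tau\in[0,1]$ such that, for every $p$, the number of pairs of type $p$ sent so far is within $1$ of $\tau\nu_p$. The absolute values of the coefficients of $\varphi$ sum to $8$. Hence every level stays within $8$ of a weighted average of its initial and final values, and all registers stay large.

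We will also need that $g^2(1-z^2)\in\Lambda$. This holds because, in $\mathcal R$, the element $g(1-z)=(1-z)\sum_{i=0}^{g-1}(1-z^i)$ is a multiple of $(1-z)^2$. Given $a\ge0$, write $a=a'g^2+a''$ with $0\le a''<g^2$. Then
\begin{equation}\label{eq:lower}
-a'g^2z^h(1-z^2)-a''z^h(1-2z+2z^3-z^4)\ \in\ \Lambda
\end{equation}
lowers the level at $h$ by $a$, lowers the next four levels by at most $2g^2$, and changes no others.

\emph{Making $\kappa$ removable.} Take the tests of Proposition~\ref{prop:tests}. By \eqref{eq:div}, the class of $f_{h,L}$ modulo $\Lambda$ depends only on $L$ and the parity of $h$. Moreover $\sum_{h=0}^{g-1}f_{h,L}=0$ in $\mathcal R$. At the end of the sequence, the values at the free positions $0$ and $1$ do not depend on $x$, so we may append tests there that always fire. Do this until, for each $L$, the numbers of terms $f_{h,L}$ of $\kappa$ with $h$ even and with $h$ odd equal the same multiple of $g/2$. Then $\kappa\in\Lambda$.

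\emph{One test.} Suppose that the levels are $c_0+w$, and that the next test $(h,L,\theta)$ is legal on $w$. The vectors $f_{200i}$ have disjoint supports and coefficients at least $-17$. So all levels are at least $K-K_1$, where $K_1$ is polynomially bounded and independent of $K$, $B$ and $x$. We may assume that $K_1$ also bounds the entries of $\theta$ in absolute value. The detectors will be the registers $h$ and $h+D$, at which $c_0$ equals $K$.
\begin{enumerate}
\item[(a)] Add two elements \eqref{eq:lower} that lower the detectors by $K+\theta_1-K_0-8$ and $K+\theta_2-K_0-8$.
\item[(b)] Apply Lemma~\ref{lem:gate}(1) a total of $K_0+6$ times, with one detector in $G_L^+$ and the other in $G_L^-$. Now both detectors have level $2$ if $w[h]=\theta$, and both have level at least $3$ otherwise.
\item[(c)] Send the test train, as in Lemma~\ref{lem:gate}(3).
\item[(d)] Apply Lemma~\ref{lem:gate}(2) a total of $K_0+6$ times. Both detectors now have level at least $K_0+8$.
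\item[(e)] Subtract the elements added in (a), together with the terms \eqref{eq:pair} from the pairs in (b)--(d). Their sum lies in $\Lambda$ and does not depend on $x$.
\end{enumerate}
The other levels drop by at most $2g^2$ in (a) and change by $O(H)$ during (b)--(d). So they stay above $K_0+8$ for a suitable $K=K_1+2g^2+O(H)$. The net effect is to add $f_{h,L}$ if $w[h]=\theta$, and nothing otherwise. Either both gates fire or neither does, which gives (2).

After the last test, subtract $\kappa\in\Lambda$. This gives (1). Each membership in $\Lambda$ that we used comes from a bounded number of products and divisions by $1-z$ or $1-z^2$, applied to polynomially many terms. So the multiplicities $\nu_p$ are polynomially bounded and computable in polynomial time.
\end{proof}

\subsection{Closing the circle: Proof of Theorem~\ref{thm:sim}}\label{ssec:circle}

\begin{proof}[Proof of Theorem~\ref{thm:sim}]
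Apply Proposition~\ref{prop:schedule}, with address $-1$ initially in the corner after leaf $H+3$ of the buffer. This address is never a detector. Let the list have $J$ packets and $k$ marks. Arrange $M=8J$ blocks around a circle, numbered modulo $M$, and put $m=Mg/2$.

\emph{The diagram $\Gamma(x)$.} Place the front mark of the $j$th packet just after leaf $H+2$ in the buffer of block $-2j$. For a pair at distance $d$, place the rear mark $d$ leaves earlier. Put the cursor one leaf ahead of the first mark.

There are $Mg-k=Fg$ registers, where $F$ is an integer. Give them consecutive addresses modulo $g$, with address $-1$ at the cursor. A \emph{file} consists of $g$ consecutive registers beginning at address $-2H$. Cut the circle at a boundary between files, at least one block behind the last packet and near to it. Every register and gate now lies behind the front marks of exactly $j$ packets, for some $0\le j\le J$. Give it the level or word that it has in Proposition~\ref{prop:schedule} on input $x$ after $j$ packets. This is consistent with the addresses, because each mark moves the registers back by one corner and $g$ divides $k$. Registers between the two marks of a pair lie in the interior of a buffer, where that pair does not change their levels.

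The sum of all gaps is at most $C(B+1)$ for a polynomially bounded $C$. Given $n\ge C(B+1)$, \emph{pad} the register at the cursor so that the sum becomes $N$. Its gap is then at least $m$. Giving the first letter position $1$, we obtain a settled diagram $\Gamma(x)$. Define $I(x)=I(\Gamma(x))$. Once it is known which tests fire, the word is fixed and the gaps are explicit affine functions of $(x,B,n)$. This proves the assertions about endpoints.

\emph{The evolution.} Divide time into \emph{epochs} of $\lambda$ rounds. We claim that each epoch carries every packet to the same place in the next buffer, and that each file goes through the computation of Proposition~\ref{prop:schedule} on the inputs $x,\pi(x),\pi^2(x),\dots$ in turn.

We argue by induction on epochs. The packets start an epoch two blocks apart, so each traverses its block alone. Neighboring files may be working on different inputs. However, what a packet does in a block depends on the input only through whether the current test $(h,L,\theta)$ fires there. This is decided by two detectors in a single file. It affects only the two gates they are passing through, and the registers at offsets between $-2L$ and $L+1$ from them, all of which belong to that file. The padded register is always large, so the padding has no effect. In either outcome every mark crosses $\lambda$ leaves in the block. This proves the claim.

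In $F$ epochs, every mark passes $Fg$ registers, that is, each register exactly once. Each file has then returned to the same stage of its computation, with input $\pi(x)$ in place of $x$, and the cursor is in its original register. Thus legal moves lead from $\Gamma(x)$ to $\Gamma(\pi(x))$. By Theorem~\ref{thm:moves}(1), the set $I(\pi(x))$ is in the orbit of $I(x)$. Also, each $\Gamma(x)$ lies on a cycle of legal moves.

\emph{Decoding.} Suppose that $I(y)$ is in the orbit of $I(x)$. By Theorem~\ref{thm:moves}(2), the word and gaps of $\Gamma(y)$ occur in the evolution of $\Gamma(x)$. At every moment of this evolution, a unique stretch without marks covers more than half the circle. Away from its ends, the stretch consists of intact blocks, which can be located by their copies of $Z$. There the address of a register is determined by its corner in the block, since $g$ divides $k$.

Choose a file in this stretch that contains neither of the two padded registers. Its levels are $c(\pi^s(x))$ for some $s$. By the definition of $\Gamma(y)$, they are also $c(y)$ or $c(\pi(y))$. The map $c$ is injective, so $y$ is in the $\pi$-orbit of $x$. Finally, $I(x)$ determines $\Gamma(x)$, and the first complete file ahead of the cursor determines $x$. Hence $x\mapsto I(x)$ is injective.
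\end{proof}

\subsection{From machines to orbits: Proofs of Theorems~\ref{thm:pspace}, \ref{thm:fixed} and \ref{thm:long}}\label{ssec:final}

A \emph{token machine} has finitely many states and finitely many counters holding tokens. Each non-halting state examines a specified counter. If that counter is empty, the machine enters a specified new state. Otherwise it moves one token to another specified counter and enters a specified new state. We may assume that the state changes at every step. An ordinary counter machine becomes a token machine if we add a \emph{reservoir} that supplies and receives tokens, and reject when the reservoir cannot supply one.

The \emph{configuration graph} joins each non-halting configuration to its successor. The next lemma combines the Euler tour argument of \cite{LMT} with the uncomputation argument of \cite{Bennett}.

\begin{lem}\label{lem:machine}
From a token machine one can construct in polynomial time a program, and an input $x(a)$ for each non-isolated configuration $a$, with the following properties.
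\begin{enumerate}
\item The input $x(a)$ consists of the counters of $a$, together with bits determined by the state and by which counters are empty. If $a$ has $B$ tokens, then $x(a)\in X_{B+2}$.
\item If $a^*$ is a non-isolated halting configuration, then $x(a)$ and $x(a^*)$ lie in the same $\pi$-orbit if and only if the machine leads from $a$ to $a^*$.
\item If the machine halts after $T$ steps from $a$, then the orbit of $x(a)$ has at least $T$ elements.
\end{enumerate}
\end{lem}

\begin{proof}
Label each edge by its source state and the branch taken. The edges at a configuration have distinct labels, and the labels that occur depend only on the state and on which counters are empty. Order the labels cyclically. A \emph{dart} is a configuration together with an incident edge. Let $\sigma$ be the permutation of darts that traverses the edge and then selects the next edge at the new configuration.

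Each configuration has at most one successor, and tokens are conserved. So a component containing a halting configuration is a finite tree, and all its configurations lead to the halting one. The darts of a tree form one cycle of $\sigma$. It therefore suffices to find a program that acts as $\sigma$, and to let $x(a)$ encode the first dart at $a$.

Encode a dart by a vector $x$ consisting of the counters and of bits for the state and the label. The differences $\sigma(x)-x$ and $x-\sigma^{-1}(x)$ have entries in $\{-1,0,1\}$. Both are computed from the numbers $\min(x_i,2)$ by Boolean circuits of polynomial size.

A variable that is always zero lets a program add or subtract $1$, and hence add or subtract $[x_i\ne0]$. With scratch variables $s,s'$ that start at zero, the steps
\[
s\leftarrow s+[x_i\ne0],\qquad x_i\leftarrow x_i-[s\ne0],\qquad s'\leftarrow s'+[x_i\ne0]
\]
record $\min(x_i,2)$. The steps
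\[
s\leftarrow s+[y\ne0],\qquad s\leftarrow s+[y'\ne0],\qquad s'\leftarrow s'+[s=0]
\]
compute the \textsc{nor} of two bits $y$ and $y'$. So a program can evaluate either circuit, add or subtract its output bits in designated variables, and then undo the evaluation by running it backward.

In this way, store $d=\sigma(x)-x$ using two bits per entry. Add $d$ to $x$. Then erase $d$ using the second circuit, whose output on $\sigma(x)$ is again $d$. All scratch variables return to zero. If each $\pm[x_i\neq 0]$ is carried out with its addition first, all values stay in $[0,B+2]$.
\end{proof}

In the proofs below, a machine that accepts first moves to a configuration $a^*$ known in advance. We let its last step be a test of an empty counter, so that $a^*$ is not isolated.

\begin{proof}[Proof of Theorem~\ref{thm:pspace}]
The problem is in $\PS$, since we may apply $\row$ to $I$ until we meet $J$ or return to $I$.

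For hardness, take a polynomial-space Turing machine with binary tape, and an input on which it uses at most $B$ cells. We may assume that it erases its tape and returns its head before accepting. Represent each cell by two counters sharing one token, and record the head position in the state. This gives a token machine of polynomial size, with initial configuration $a$, that reaches $a^*$ if and only if the input is accepted. Apply Lemma~\ref{lem:machine}, and then Theorem~\ref{thm:sim} with $n=C(B+3)$. Both $m$ and $n$ are polynomially bounded. The sets $I(x(a))$ and $I(x(a^*))$ are computable in polynomial time, and they lie in the same orbit if and only if the input is accepted.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
(1) We use the standard simulation of a tape by counters \cite{FMR,Minsky}. A tape of $O(\log s)$ bits can be cut into a bounded number of pieces of at most $\log_2s$ bits. Each piece is stored as two stacks, whose contents are the binary digits of counters of size $O(s)$. So a fixed token machine decides whether $s\in A$, starting from a configuration $a_s$ with $s$ tokens in an input counter and a fixed multiple of $s+1$ in the reservoir. It accepts in the configuration $a_s^*$ with all tokens in the reservoir.

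Let $B_s$ be the number of tokens. Put $n_s=C(B_s+3)$, $I_s=I(x(a_s))$ and $J_s=I(x(a_s^*))$. The value of $m$ does not depend on $s$, and $I_s$ and $J_s$ lie in the same orbit if and only if $s\in A$.

For large $s$, both inputs are affine in $s$. An affine function is eventually zero or eventually nonzero. By induction on the instructions, the values of the brackets in one run of the program are therefore eventually constant, and they can be computed. By Theorem~\ref{thm:sim}, the pair $I_s,J_s$ is linear.

(2) Membership in $\PS$ follows from Lemma~\ref{lem:rows}. For hardness, apply the construction in (1) to the set of true quantified Boolean formulas, which is $\PS$-complete and decidable in linear space.

(3) Fix a counter machine whose halting problem is undecidable \cite{Minsky}. Add a reservoir, and accept when the original machine halts. Given an input for the original machine, start with that input and with $s$ tokens in the reservoir. As in (1), we can compute a linear pair, with $m$ independent of the input. If the original machine halts, then $I_s$ and $J_s$ lie in the same orbit for all large $s$. Otherwise they do so for no large $s$.
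\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
Represent each of $k$ digits by two counters sharing $s$ tokens. A token machine with $O(k)$ states, independent of $s$, counts in base $s+1$ until it overflows and then halts. It takes at least $(s+1)^k$ steps. By Lemma~\ref{lem:machine} and Theorem~\ref{thm:sim}, there are $m$ and $C$, polynomially bounded in $k$, such that $\IC([m]\times[n])$ has an orbit of size at least $(s+1)^k$ whenever $n\ge C(ks+3)$.

Choose $c$ so that $m$ and $C(k+3)$ are at most $k^c$ for all $k\ge2$. For $n\ge k^c$, take $s=\lfloor n/k^c\rfloor$.
\end{proof}

\section{Conjectures and future work}\label{sec:future}

\subsection{Small values of $m$}
There is a wide range between the classified case $m=2$ and the values produced by our construction. In addition, our values of $m$ are multiples of half the block length, so the method does not reach every large $m$.

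\begin{question}
What is the least $m$ for which Theorem~\ref{thm:fixed}(3) holds? Does it hold for all sufficiently large $m$?
\end{question}

\subsection{The largest orbit}
An interval-closed set is determined by the $2m$ numbers $\ell_i$ and $u_i$, so no orbit has more than $(n+1)^{2m}$ elements. For infinitely many $m$, Theorem~\ref{thm:long} gives a lower bound in which the exponent of $n$ is a small power of $m$. We expect that the loss is due to the overhead of the simulation.

\begin{conj}
There is an $\varepsilon>0$ such that, for each $m$, rowmotion on $\IC([m]\times[n])$ has an orbit of size at least $n^{\varepsilon m}$ for infinitely many $n$.
\end{conj}

\end{document}
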